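# Distributed Sensor Localization with Minimal Anchors down to the Critical Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ sensors scattered with constant density in $\mathbb R^m$, $m\ge2$, each measuring its distances to the sensors within unit range. We prove that one critical density governs both what can be localized and what can be computed efficiently. Below it, no fixed number of anchors determines more than $o(N)$ positions. Above it, the distances determine a unique giant set of sensors up to congruence. A distributed barycentric algorithm, VILOC, then locates all but an arbitrarily small fraction of this set from $m+1$ anchors inside it, in $O(N^{1/m})$ rounds and with $O(N)$ operations per run. Thus the thresholds for rigidity, for unique localizability, and for efficient distributed localization coincide in every dimension, although localization is NP-hard in the worst case. The proof rests on a new fact about generic frameworks: a constraint among several rigid bodies that survives the deletion of any one node can only say that some of the bodies move together. The algorithm also tolerates polynomially small errors in the distances.

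## I. Introduction

A large sensor network should be able to locate itself from short-range distances, local messages, and very few surveyed nodes. The DILOC algorithm of Khan, Kar, and Moura [1] does this with $m+1$ anchors, the least number possible. It requires every sensor to lie inside a simplex of neighbors whose mutual distances are known. In the Poisson deployment considered in [1], with density and range fixed, this requirement fails at a positive fraction of the sensors. Some sensors are isolated, and no method can locate them.

This leaves three questions. At what density can a few anchors locate a positive fraction of a large network? How large is that fraction? Can a distributed algorithm attain it, or is there a range of densities in which the positions are determined but hard to find?

We show that there is no such range. Let $\gamma_c$ be the density at which a very weak form of localization first becomes possible: with probability not tending to zero, some bounded set of anchors, chosen with full knowledge of the network, prevents a positive fraction of the sensors from moving continuously. At every larger density we prove that, with high probability, there is a unique giant set of sensors whose mutual distances are all determined. One distributed algorithm recovers essentially all of it.

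The algorithm is called VILOC (VIrtual-link LOCalization). Each sensor first deduces the unmeasured distances that are forced by subnetworks of bounded size. Barycentric updates then carry one coordinate system across the network along these virtual links. The difficulty is to prove that subnetworks of bounded size suffice all the way down to $\gamma_c$. Rigidity is not transmitted along paths, and distant regions can constrain one another jointly without any two of them being rigidly attached.

**Brief review of the literature:** Later barycentric algorithms remove the bias caused by noisy distances [2], or use signed coordinates to drop the convexity requirement [3]. They still need measured distances among the neighbors of a sensor. The rigidity theory of localization is developed in [4]. The problem is NP-hard even for unit disk graphs [5].

For random deployments, trilateration [4], [6] and semidefinite programming [7] are known to recover the whole network when the mean degree is at least a large multiple of $\log N$. At bounded degree, Goldenberg et al. [8] posed the problem of partially localizable networks. Sweeps [9], wheels [10], and patch stitching [11], [12] extend the reach of trilateration, and their performance at bounded degree has been assessed by simulation. VILOC belongs to this family. To our knowledge, no efficient algorithm had been shown to reach the critical density or the optimal fraction, even centrally and in the plane.

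Infinite rigid clusters of planar lattices are studied in [13], [14], and rigidity transitions of Erdős–Rényi graphs in [15], [16]. Local algorithms are known to be optimal for certain estimation problems on amenable graphs when a positive fraction of the unknowns is revealed [17]. Here only $m+1$ positions are revealed.

We borrow several tools. Seeds and sprinkling come from Grimmett and Marstrand [18]. Lemma 3 is a quantitative relative, in all dimensions, of Holroyd's comparison of free and wired boundaries [13]. The density argument in Section V-C follows Newman and Schulman [19]. The passage from redundant rigidity to uniqueness uses a theorem of Garamvölgyi, Jackson, and Jordán [20], which extends one of Tanigawa [21].

The paper has two parts. Sections II–V treat exact distances. Section II gives the algorithm and the main theorem, Sections III and IV establish the structure of the network, and Section V proves the theorem. Section VI treats noisy distances, and Section VII concludes. The appendices contain the outside results that we use.

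## II. Distributed Sensor Localization: VILOC

### A. Preliminaries and Notation

A *network* is a locally finite set $\Theta\subset\mathbb R^m$, $m\ge2$. We identify a node with its true position. Two nodes are *linked* if their distance is at most $1$. A subnetwork is a subset of the nodes with all links among them. We write $\Theta\pm x$ for the network with $x$ added or deleted, and $B(z,k)$ for a closed ball. We put $\Lambda_L=[-L/2,L/2)^m$ and $\Theta_L=\Theta\cap\Lambda_L$.

Our networks are *generic*: their coordinates are algebraically independent over $\mathbb Q$. This holds almost surely for the deployments below.

**Locked sets.** A *realization* of a finite network is a map $q:\Theta\to\mathbb R^m$ that preserves the length of every link. A set of nodes is *locked* if every realization preserves all distances within it. In an infinite network, a set is locked if each of its finite subsets is locked in some finite subnetwork.

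For a set $\kappa$ of anchors, $\mathcal L(\kappa)$ denotes the set of *localizable* nodes, those fixed by every realization that fixes $\kappa$ pointwise. An isometry is determined by its values at $m+1$ generic points, so the following hold.

- **(L1)** Adding nodes keeps locked sets locked and localizable nodes localizable.
- **(L2)** Two locked sets that share $m+1$ nodes have a locked union.
- **(L3)** If $\kappa$ is locked and $|\kappa|\ge m+1$, then $\mathcal L(\kappa)$ is the largest locked set containing $\kappa$.

**Flexes.** A *flex* is a map $f:\Theta\to\mathbb R^m$ with $(x-y)\cdot(f(x)-f(y))=0$ on every link. A *twist* is a field $T(x)=Ax+b$ with $A$ skew-symmetric. The twists form a Lie algebra $\mathfrak g$, which is nonabelian because $m\ge2$. On a clique of at least $m+1$ nodes, every flex agrees with exactly one twist.

Let $\mathcal F(\kappa)$ be the set of nodes at which every flex vanishing on $\kappa$ also vanishes. By genericity and the constant rank theorem, a node outside $\mathcal F(\kappa)$ moves along a continuous family of realizations that fix $\kappa$. Hence $\mathcal L(\kappa)\subset\mathcal F(\kappa)$.

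### B. The Algorithm

We assume the following.

**(B1) Local knowledge.** Each node has an identifier, knows the lengths of its links, and communicates only along them.

**(B2) Anchors.** Exactly $m+1$ nodes know their positions.

The algorithm has one integer parameter $h$.

**Set-up: virtual links.** A *patch* is a connected subnetwork with at most $h$ nodes. Two nodes are *virtually linked* if they form a locked pair in some patch. Each node collects the data within $h$ hops, finds its virtual links, and computes their lengths. For one patch this is a problem of bounded size in real algebra, solvable by quantifier elimination [22].

A *base* is a set of $m+1$ pairwise virtually linked nodes. Two bases are *adjacent* if they share $m$ nodes and their two other nodes are virtually linked. If $\Sigma'$ is adjacent to $\Sigma$ with new node $v$, the signed barycentric coordinates of $v$ with respect to $\Sigma$ are obtained by solving

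$$\sum_{k\in\Sigma}a_{vk}=1,\qquad \sum_{k\in\Sigma}a_{vk}\,d_{jk}^2+\beta=d_{vj}^2\quad(j\in\Sigma).\tag{1}$$

Here $d_{jk}$ denotes distance and $\beta$ is an auxiliary unknown. The matrix of (1) is the Cayley–Menger matrix of $\Sigma$, which is nonsingular.

**Iterations: state updating.** A *run* starts at a root base, whose nodes receive the vertices of a fixed simplex as states. It proceeds by breadth-first search through adjacent bases. When $\Sigma'$ is first reached, say from $\Sigma$, it copies the states of the shared nodes and sets

$$\mathbf c_v(\Sigma')=\sum_{k\in\Sigma}a_{vk}\,\mathbf c_k(\Sigma).\tag{2}$$

Each node records the first state that it receives. One anchor launches a run from each base that contains it.

**Alignment.** If a run reaches all the anchors, they broadcast their states and true positions. Each node reached by that run applies to its own state the affine map that takes the anchors' states to their positions.

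**Lemma 1.** *Every position output by VILOC is exact.*

*Proof.* Let $F$ be the invertible affine map taking the root base to its states. Affine maps preserve barycentric coordinates, so by (2) every state of a node $x$ equals $F(x)$. The alignment applies $F^{-1}$. ∎

### C. Example

Let $m=2$. Place five nodes near the vertices of a regular pentagon of circumradius $0.7$, and a sixth near its center. The links form a wheel. Take the center and two adjacent rim nodes as anchors. No other node is linked to all three, so trilateration cannot start. No rim node lies in the convex hull of its neighbors, so DILOC does not apply. A generic wheel is nevertheless locked [10]. With $h=6$, all pairs are virtually linked and VILOC locates every node.

### D. Complexity of VILOC

We charge unit cost for an arithmetic operation, a comparison, a root of a polynomial of bounded degree, and sending one number along a link. One step of a run takes $O(h)$ rounds. In the set-up and in each run, the cost at a node is bounded by a polynomial in the number of nodes within distance $2h$. The number of bases containing the node is bounded in the same way.

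For a Poisson deployment and fixed $h$, the ergodic theorem therefore gives a total cost $O(N)$ for the set-up and for each run. The number of runs, averaged over the choice of launching anchor, is $O(1)$.

### E. Random Poisson Deployment

Let $\Theta$ be a Poisson process of density $\gamma$. The deployed network is $\Theta_L$, with $L$ an integer, and $N=|\Theta_L|\sim\gamma L^m$. The sets $\mathcal L(\kappa)$ and $\mathcal F(\kappa)$ refer to $\Theta_L$. "With high probability" (w.h.p.) means with probability tending to $1$ as $L\to\infty$.

**Theorem 1 (Localization down to the critical density).** *For every $m\ge2$ there are $\gamma_c\in(0,\infty)$ and numbers $\theta=\theta(\gamma)>0$, for $\gamma>\gamma_c$, with the following properties.*

*(i) If $\gamma<\gamma_c$, then for every fixed $a$, $\max_{|\kappa|\le a}|\mathcal F(\kappa)|/N\to0$ in probability.*

*(ii) If $\gamma>\gamma_c$ and $0<\varepsilon<\theta$, there are $h$ and $C$ such that w.h.p. $\Theta_L$ has a locked set $\Omega$ of at least $(\theta-\varepsilon)N$ nodes with this property: for every choice of $m+1$ anchors in $\Omega$, VILOC locates all of $\Omega$ exactly within $CL$ rounds. The set-up and each run cost at most $CN$.*

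*(iii) In the setting of (ii), let $\kappa$ consist of any fixed number of nodes drawn uniformly at random. Then w.h.p. $|\mathcal L(\kappa)\setminus\Omega|\le2\varepsilon N$. Moreover, in probability, the largest locked set of $\Theta_L$ has $(\theta+o(1))N$ nodes and all other maximal locked sets have $o(N)$ nodes.*

We call a density *feasible* if, for some $a$ and $\varepsilon>0$,

$$\mathbb P_\gamma\Big(\max_{|\kappa|\le a}|\mathcal F(\kappa)|\ge\varepsilon L^m\Big)\ge\varepsilon\quad\text{for infinitely many }L.$$

We define $\gamma_c$ as the infimum of the feasible densities. Part (i) then holds by definition. The content of the theorem is that (ii) and (iii) hold above this same value.

**Remark.** One may also use the information that unlinked nodes are more than $1$ apart, by requiring this of realizations. Properties (L1)–(L3), the inclusion $\mathcal L(\kappa)\subset\mathcal F(\kappa)$, and the proof of Theorem 1 are unchanged. This information may raise $\theta$, but it does not lower $\gamma_c$.

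## III. Flexes of Generic and Random Networks

Constants $c,C>0$ may change from line to line and never depend on $L$. The results (R1)–(R5) are stated in Appendix B.

### A. Filling a Region

Fix an even integer $\nu\ge8(m+2)\sqrt m$. The half-open cubes of the grid $\nu^{-1}\mathbb Z^m$ are called *tiles*. Their diameter is at most $1/(8(m+2))$. By the law of large numbers, w.h.p.

$$\sum_{Q\subset\Lambda_L}|\Theta\cap Q|^2\le CL^m.\tag{3}$$

For a bounded set $X$, let $X^+$ be the union of the tiles that meet $X$. We call $X$ *full* if each of these tiles contains a node.

**Lemma 2.** *Let $X$ be convex, full, and of diameter at least $1$. Then $\Theta\cap X^+$ is locked in itself. Every flex of it agrees with a twist, and this remains true after any one node is deleted.*

*Proof.* For $z\in X$, the nodes of $X^+$ within distance $1/2$ of $z$ form a clique. These cliques cover $\Theta\cap X^+$. The set $X$ contains a segment of length $1/8$ starting at $z$. This segment meets at least $m+2$ tiles, all within distance $1/4$ of $z$. Hence the cliques of $z$ and $z'$ share $m+2$ nodes whenever $|z-z'|\le1/4$. Chaining the cliques proves each assertion. ∎

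Let $\Theta^X$ be obtained from $\Theta$ by adding an independent uniform node to each empty tile that meets $X$. Filling one tile $Q$ gives a law whose density with respect to the Poisson law is at most $1+1/(\gamma|Q|)$. Filling the tiles one at a time, we obtain for every event $E$ and function $\Psi$

$$\mathbb P(\Theta^X\in E)\le C\,\mathbb P(\Theta\in E),\tag{4}$$

$$\mathbb P\big(\Psi(\Theta^X)\ne\Psi(\Theta)\big)\le C\int_{X^+}\mathbb P\big(\Psi(\Theta+x)\ne\Psi(\Theta)\big)\,dx.\tag{5}$$

For (5), note that some single insertion must change $\Psi$, and apply (4) to the network just before it. The constant depends only on the number of tiles and on a lower bound for $\gamma$.

### B. Local Correction of Flexes

Call a point $z$ *$(k,R)$-tame* if, for every flex $f$ of $\Theta\cap B(z,R)$, there is a flex $g$ of the same network such that $g$ vanishes outside $B(z,R-1)$ and $f-g$ agrees with a twist on $B(z,k)$.

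Such a $g$ extends by zero to a flex of $\Theta$. So if $z$ is tame, a flex of any subnetwork containing $\Theta\cap B(z,R)$ can be altered inside $B(z,R)$ so that it agrees with a twist on $B(z,k)$.

**Lemma 3.** *For every $k\ge1$ and compact interval $J\subset(0,\infty)$, there is $C$ such that, for all large $R$,*

$$\int_J\mathbb P_\gamma\big(0\text{ is not }(k,R)\text{-tame}\big)\,d\gamma\le C/R.$$

*Proof.* Put $b=\lfloor R/(2\sqrt m)\rfloor$. Let $\Delta(\Theta)$ be the dimension of the space of restrictions of flexes of $\Theta_b$ to the nodes in the layer $\Lambda_b\setminus\Lambda_{b-2}$. A node added in $\Lambda_{b-2}$ can only shrink this space. A node added in the layer raises $\Delta$ by at most $m$. Also $\Delta\ge0$, and $\Delta=0$ at density zero. Integrating (R1) from $0$ to $\max J$ gives

$$\int_J\int_{\Lambda_{b-2}}\mathbb P_\gamma\big(\Delta(\Theta+x)\ne\Delta(\Theta)\big)\,dx\,d\gamma\le Cb^{m-1}.\tag{6}$$

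Take $z$ with $B(z,k+1)\subset\Lambda_{b-2}$, and put $X=B(z,k)$. Suppose that $\Delta(\Theta^X)=\Delta(\Theta)$. Then each flex $f$ of $\Theta_b$ agrees on the layer with some flex $f'$ of the filled network. By Lemma 2, $f'$ is a twist on $X$. The difference $g=f-f'$, taken on $\Theta_b$, vanishes on the layer and so extends by zero. Since $\Lambda_b\subset B(z,R-1)$, the point $z$ is tame.

Thus (5), with $\Psi=\Delta$, bounds the probability that $z$ is not tame. This probability does not depend on $z$. Integrate the bound over the admissible $z$, which have volume at least $cb^m$, and apply (6). ∎

### C. Robust Constraints Are Pairwise

Let $\Theta$ be finite, and let $B_1,\dots,B_n$ be disjoint balls, called *seeds*. Define the linear space

$$\mathcal R(\Theta)=\{(T_1,\dots,T_n)\in\mathfrak g^n:\text{ some flex agrees with }T_i\text{ on }\Theta\cap B_i\text{ for all }i\}.$$

It describes how the seeds can move if each is made rigid. It shrinks when nodes are added or seeds are enlarged. In general it can be complicated. The next lemma shows that it is very simple when no single node matters.

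**Lemma 4.** *Let $\Theta$ be finite and generic, and suppose that $\mathcal R(\Theta-w)=\mathcal R(\Theta)$ for every node $w$. Then there is an equivalence relation $\sim$ on $\{1,\dots,n\}$ such that*

$$\mathcal R(\Theta)=\{(T_1,\dots,T_n):T_i=T_j\text{ whenever }i\sim j\}.$$

*Proof.* Keep the graph and the membership of nodes in seeds fixed. Let the positions $p=(p_x)_{x\in\Theta}$ vary near their true value $p^*$, and write $\mathcal R(p)$ for the resulting space.

*Step 1: $\mathcal R(p)$ is constant.* The tuples $(f,T_1,\dots,T_n)$ in the definition form the kernel of a matrix whose entries are polynomials in $p$ over $\mathbb Q$. Since $p^*$ is generic, this kernel and its image $\mathcal R(p)$ have constant dimension near $p^*$. The orthogonal projector $\Pi(p)$ onto $\mathcal R(p)$ is a rational function over $\mathbb Q$.

The corresponding projector $\Pi_w$ for $\Theta-w$ does not involve $p_w$. It equals $\Pi$ at the generic point $p^*$, and hence identically. This holds for all $w$, so $\Pi$ is constant. Write $\mathcal R$ for the constant space.

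*Step 2: $\mathcal R$ is closed under brackets.* For $T\in\mathcal R$, choose a flex $X_T(p)$ that realizes $T$ and depends smoothly on $p$. Regard $X_T$ as a vector field on the space of positions. Being a flex means that it annihilates the function $|p_x-p_y|^2$ for every link. The bracket $[X_T,X_{T'}]$ therefore annihilates these functions too, and so is a flex.

At a node $x$ of seed $i$, the two fields have components $T_i(p_x)$ and $T_i'(p_x)$, which depend on $p_x$ alone. Their bracket has component $[T_i,T_i'](p_x)$ there. Hence $([T_i,T_i'])_i\in\mathcal R$.

*Step 3: projective invariance.* We use the classical projective form of infinitesimal rigidity [23]. For a point $x$ with velocity $u$, put $\hat x=(x,1)$ and $\hat u=(u,-u\cdot x)$. The vectors $\hat u$ are exactly those orthogonal to $\hat x$. The link condition becomes

$$\hat u_x\cdot\hat y+\hat u_y\cdot\hat x=0.$$

Agreement with the twist $Ax+b$ becomes $\hat u=S\hat x$, where $S=\begin{pmatrix}A&b\\-b^T&0\end{pmatrix}$. This identifies $\mathfrak g$ with the skew-symmetric matrices of order $m+1$.

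For a matrix $M$ near the identity, substitute

$$\hat x\mapsto\lambda_xM\hat x,\qquad \hat u_x\mapsto\lambda_xM^{-T}\hat u_x,\qquad S_i\mapsto M^{-T}S_iM^{-1},$$

where $\lambda_x$ restores the last coordinate of $\hat x$ to $1$. All the conditions are preserved, and the new positions are near $p^*$. By Step 1, $(S_i)_i\in\mathcal R$ implies $(PS_iP^T)_i\in\mathcal R$ for all $P$ near the identity. This is a polynomial condition on $P$, so it holds for every matrix $P$.

*Step 4: conclusion.* Let

$$\mathcal A=\{\alpha\in\mathbb R^n:(\alpha_1T,\dots,\alpha_nT)\in\mathcal R\text{ for all }T\in\mathfrak g\}.$$

For $P=e_ce_a^T+e_de_b^T$ we have $PSP^T=S_{ab}(e_ce_d^T-e_de_c^T)$. So for each element $(S_i)_i$ of $\mathcal R$, the vector of $(a,b)$ entries of $S_1,\dots,S_n$ lies in $\mathcal A$. Hence $\mathcal R=\mathcal A\otimes\mathfrak g$.

The space $\mathcal A$ contains $(1,\dots,1)$, because twists are flexes. By Step 2, and because $\mathfrak g$ is nonabelian, it is closed under coordinatewise products. A unital subalgebra of $\mathbb R^n$ consists of the vectors that are constant on the blocks of some partition. ∎

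## IV. Long-Range Rigidity above the Critical Density

Feasibility provides only a joint constraint among several distant regions, with a probability that may be small. We show that a slight increase in density makes the constraint both likely and robust, so that Lemma 4 applies.

**Lemma 5.** *Let $\gamma_0$ be feasible and $\gamma_1>\gamma_0$. There are $n$ and $c_0\in(0,1)$ such that, for every $\eta>0$, there is $k$ with the following property. For infinitely many $L$ there are $z_1,\dots,z_n\in\Lambda_L$, pairwise at least $c_0L$ apart, such that with seeds $B(z_i,k)$,*

$$\mathbb P_{\gamma_1}\big(T_1=T_2\text{ throughout }\mathcal R(\Theta_{3L})\big)\ge1-\eta.$$

*Proof.* Let $a$ be as in the definition of feasibility, and let $L$ be large in the corresponding sequence. Put $n=a+1$, $d=n\dim\mathfrak g$, and $J=[\gamma_0,\gamma_1]$.

*Step 1: choice of the points.* By (3) and the Cauchy–Schwarz inequality, with probability bounded below some $\mathcal F(\kappa)$ with $|\kappa|\le a$ meets a fixed positive fraction of the tiles of $\Lambda_L$. Draw $n$ tiles independently and uniformly. With probability bounded below, this set meets all of them. The probability that two of their centers are within $c_0L$ tends to zero with $c_0$, for large $L$.

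By averaging, there are $\tau,c_0>0$ and deterministic tiles, with centers $z_i$ pairwise at least $c_0L$ apart, such that with probability at least $\tau$ each tile contains a node $x_i$ of one set $\mathcal F(\kappa)$. On this event, the values of a flex at $x_1,\dots,x_n$ are linear functions of its values on $\kappa$. They span at most $ma<mn$ dimensions.

Let $R$ be a large integer, let $H=R+4$, and take $L$ large compared with $R$. Constants below do not depend on $R$. For $0\le s\le R+1$, let $\rho_s$ be the dimension of $\mathcal R(\Theta_{2L+2sH})$ with seeds $B(z_i,1+sH)$. It is nonincreasing in $s$ and in $\Theta$. By the preceding paragraph,

$$\mathbb P_\gamma(\rho_s<d)\ge\tau\qquad(\gamma\in J).\tag{7}$$

*Step 2: choice of $s$.* Since $\sum_{s=1}^R(\rho_{s-1}-\rho_{s+1})\le2d$, Lemma 3 gives an $s\in\{1,\dots,R\}$ for which

$$\mu(\gamma):=\mathbb P_\gamma(\rho_{s-1}\ne\rho_{s+1})+\mathbb P_\gamma\big(0\text{ is not }(4,R)\text{-tame}\big)$$

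satisfies $\int_J\mu\,d\gamma\le C/R$. Write $\rho=\rho_s$ and $W=\Lambda_{2L+2sH}$.

*Step 3: influences.* For a tile $Q\subset W$ with center $z_Q$, put

$$X=B(z_Q,2)\cap W,\qquad \pi(Q)=\mathbb P_\gamma\big(\rho(\Theta^X)\ne\rho(\Theta)\big).$$

Let $I_j(Q)$ be the influence, in the sense of (R3), of the contents of $Q$ on the event $\{\rho\le j\}$. We claim that

$$I_j(Q)\le C\pi(Q),\qquad \sum_Q\pi(Q)\le-C\frac{d}{d\gamma}\mathbb E_\gamma\rho,\qquad \pi(Q)\le C\mu(\gamma).\tag{8}$$

We use the following observation. If a flex agrees with a twist at all old nodes linked to some new nodes, then that twist extends the flex to the new nodes.

For the first bound, suppose that $\rho(\Theta^X)=\rho(\Theta)$. By Lemma 2, each element of $\mathcal R$ is then realized by a flex of the filled network that is a single twist on $X$. The set $X$ contains every point of $W$ within distance $1$ of $Q$. If $Q$ meets seed $i$, this twist equals $T_i$, because $X$ and the seed share a ball of radius $1/2$, which contains $m+1$ whole tiles. So no choice of nodes added in $Q$ changes $\rho$. The event that defines $I_j(Q)$ is independent of the event that $Q$ is empty. It follows that $e^{-\gamma|Q|}I_j(Q)\le\pi(Q)$.

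The second bound follows from (5) and (R1), since each point lies in boundedly many of the sets $X^+$.

For the third bound there are three cases.

- $B(z_Q,R)$ lies in $W$ and meets no seed. If $z_Q$ is $(4,R)$-tame, any flex can be made a twist on $B(z_Q,4)$ without changing it on the seeds. It then extends to the new nodes, so $\rho(\Theta^X)=\rho(\Theta)$.
- $B(z_Q,R)$ meets a seed. Then $B(z_Q,4)$ lies in the corresponding seed of level $s+1$. By extension, $\rho_{s+1}(\Theta)\le\rho(\Theta^X)\le\rho(\Theta)\le\rho_{s-1}(\Theta)$.
- $B(z_Q,R)$ is not contained in $W$. Then the new nodes lie outside the cube of level $s-1$. A change in $\rho$ implies $\rho_s(\Theta^X)<\rho_s(\Theta)\le\rho_{s-1}(\Theta)=\rho_{s-1}(\Theta^X)$. By (4), this has probability at most $C\mu(\gamma)$.

This proves (8).

*Step 4: concentration.* Let $v(\gamma)=\max_j\mathbb P_\gamma(\rho\le j)\,\mathbb P_\gamma(\rho>j)$. Wherever $\mu(\gamma)\le R^{-1/2}$, (R3) and (8) give

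$$v(\gamma)\log R\le-C\frac{d}{d\gamma}\mathbb E_\gamma\rho.$$

The remaining $\gamma\in J$ have measure at most $CR^{-1/2}$. Since $0\le\rho\le d$, we get $\int_Jv\,d\gamma\le C/\log R$.

Cut $J$ into $2d+3$ equal intervals. In each of the $d+2$ odd-numbered ones, choose a density with $v\le C/\log R$. At such a density, $\rho$ equals its median with probability at least $1-4v$. Two of the chosen densities, $\gamma'<\gamma''$, have the same median. By (7), this median is less than $d$ when $R$ is large.

*Step 5: robustness.* Obtain the network of density $\gamma'$ from that of density $\gamma''$ by deleting each node independently with probability $1-\gamma'/\gamma''\ge c$. The value of $\rho$ changes with probability at most $C/\log R$. If the denser network has a node whose deletion raises $\rho$, then $\rho$ changes with conditional probability at least $c$.

So at density $\gamma''$, with probability at least $1-C/\log R$, there is no such node and $\rho<d$. By Lemma 4, some pair $i\ne j$ then satisfies $T_i=T_j$ throughout $\mathcal R$.

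For each pair this is an increasing event. By (R2), one fixed pair has probability at least $1-(C/\log R)^{1/n^2}$. Relabel it as $1,2$, and choose $R$ so that this probability exceeds $1-\eta$. Finally, raise the density to $\gamma_1$, the seed radius to $k=1+RH$, and the cube to $\Lambda_{3L}$. ∎

Say that a network *ties* $B(z,k)$ to $B(z',k)$ if every flex that agrees with a twist $T$ on the first ball and a twist $T'$ on the second has $T=T'$. It ties them *firmly* if this also holds after any one node is deleted. Both events are increasing.

**Lemma 6.** *Let $\gamma>\gamma_c$. There is $C_0$ such that, for every $\eta>0$, there are $k$ and arbitrarily large integers $D$ for which*

$$\mathbb P_\gamma\big(\Theta\cap B(z,C_0D)\text{ firmly ties }B(z,k)\text{ to }B(z',k)\big)\ge1-\eta$$

*whenever $D/2\le|z-z'|\le2D$.*

*Proof.* Choose $\gamma_0<\gamma_1<\gamma_2<\gamma$ with $\gamma_0$ feasible, and apply Lemma 5. Put $\ell=|z_1-z_2|$, $D=\lfloor\ell\rfloor$, and $R=c_0L/5$. For large $L$, Lemma 3 gives a density in $[\gamma_1,\gamma_2]$ at which a point is $(k,R)$-tame with probability at least $1-\eta$. We first work at this density.

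If $z_3,\dots,z_n$ are tame, any flex can be made a twist on each of their seeds without changing it on the first two seeds. Hence $\Theta_{3L}$ ties $B(z_1,k)$ to $B(z_2,k)$ with probability at least $1-n\eta$.

Given $z,z'$, choose $z''$ at distance $\ell$ from both. Apply the last statement to two congruent copies of $(\Lambda_{3L},z_1,z_2)$, one for the pair $z,z''$ and one for $z'',z'$. Both cubes lie in $B(z,C_0D)$, where $C_0$ depends only on $c_0$ and $m$. If both ties hold and $z''$ is tame, correcting flexes at $z''$ shows that $B(z,k)$ is tied to $B(z',k)$. This has probability at least $1-(2n+1)\eta$, and the same bound holds at density $\gamma_2$.

Thin the network from $\gamma$ to $\gamma_2$. If the tie is not firm at $\gamma$, it fails at $\gamma_2$ with conditional probability at least $1-\gamma_2/\gamma$. So it is firm with probability at least $1-C\eta$. Rescaling $\eta$ completes the proof. ∎

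## V. Optimality of VILOC

We first check that $0<\gamma_c<\infty$. For small $\gamma$, a branching process comparison shows that all connected components have $o(N)$ nodes. The set $\mathcal F(\kappa)$ lies in the components of the anchors, so $\gamma$ is not feasible.

For large $\gamma$, the sites $z\in\mathbb Z^m$ with $B(z,1)$ full satisfy the hypothesis of (R4). Full balls at adjacent sites share $m+1$ nodes. By Lemma 2, (L2), and (R5), w.h.p. a locked set contains a positive fraction of $\Theta_L$. So $\gamma$ is feasible.

From now on, fix $\gamma>\gamma_c$.

### A. The Backbone

Take $p_0$ from (R5) and $C_0$ from Lemma 6. Take $\eta_0$ from (R4), for $p_0$ and dependence range $2C_0+4$. Choose $M$, and then $\eta$, so that

$$(2m+1)e^{-M}\le\eta_0/3,\qquad 2m(M+1)^2\eta\le\eta_0/3.$$

Take $k$ from Lemma 6. Let $p$ be the probability that $B(0,k)$ is full, and put $t=\lceil M/p\rceil$. Choose $u_1,\dots,u_t\in\mathbb Z^m$ pairwise more than $2k+2$ apart. Finally, take $D$ from Lemma 6 so large that $|u_i|+k+1\le D/4$ for all $i$.

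Each *site* $y\in D\mathbb Z^m$ owns the balls $B(y+u_i,k)$. Let $Z_y$ be the set of nodes in its full balls. Call $y$ *good* if:

1. $y$ and each of its $2m$ neighboring sites own a full ball; and
2. every full ball $B(z,k)$ of $y$ is firmly tied, in $\Theta\cap B(z,C_0D)$, to every full ball of every neighboring site.

The first condition fails with probability at most $(2m+1)e^{-M}$. By (R2) and Lemma 6, two given balls are full but not firmly tied with probability at most $p^2\eta$. Since $tp\le M+1$, a site is good with probability at least $1-2\eta_0/3$. Goodness depends only on $\Theta^y:=\Theta\cap B(y,(C_0+2)D)$.

Let $y$ be good, and let $u,v$ be nodes in full balls of $y$ and of a neighboring site $y'$, respectively. Delete at most one other node from $\Theta^y$. By Lemma 2, every flex is a twist on each of the two balls. By firmness, the two twists are equal. Theorem 3 in Appendix A now shows that $\{u,v\}$ is locked. Together with Lemma 2 and (L2), this gives

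$$Z_y\cup Z_{y'}\text{ is locked in }\Theta^y.\tag{9}$$

By (R4) and (R5), the good sites have a unique infinite cluster, which we call the *backbone*. By (9) and (L2), the union of the $Z_y$ over the backbone is locked in $\Theta$. Let $K=K(\Theta)$ be the maximal locked set that contains this union. The construction commutes with translations by $D\mathbb Z^m$. The ergodic theorem gives a constant $\theta>0$ with

$$|K\cap\Lambda_L|/N\to\theta\quad\text{almost surely.}\tag{10}$$

### B. Proof of Theorem 1(ii)

A pair that is locked in a finite network is locked in one of its connected components. So every finite locked set is a clique of virtual links once $h$ is large enough.

By (9), there is therefore $h_0$ such that, with probability at least $1-\eta_0$, a site $y$ is good and each $Z_y\cup Z_{y'}$ is a virtual clique by way of patches of $\Theta^y$ with at most $h_0$ nodes. By (R4), these sites contain an independent percolation of parameter $p_0$. Its infinite cluster $\mathcal C$ is part of the backbone.

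For $r>0$ and $h\ge h_0$, let $\Omega$ consist of the nodes $v\in K\cap\Lambda_L$ for which there is a site $y\in\mathcal C\cap\Lambda_{L-L^{2/3}}$, within distance $r$ of $v$, such that $\{v\}\cup Z_y$ is a virtual clique. For large $L$, all the patches involved lie in $\Lambda_L$.

A node $v\in K\cap\Lambda_L$ can miss $\Omega$ for three reasons.

- It is within $L^{2/3}+r$ of the boundary. There are $o(N)$ such nodes.
- No site of $\mathcal C$ is within distance $r$. The asymptotic fraction of tiles containing such a point tends to zero as $r\to\infty$. By (3), we can fix $r$ so that w.h.p. these tiles hold at most $\varepsilon N/3$ nodes.
- For some backbone site $y$ within distance $r$, the locked set $\{v\}\cup Z_y$ is not a virtual clique. The density of such nodes exists by the ergodic theorem and decreases to zero as $h\to\infty$. Fix $h$ so that w.h.p. there are at most $\varepsilon N/3$ of them.

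By (10), w.h.p. $|\Omega|\ge(\theta-\varepsilon)N$.

By (R5), w.h.p. any two sites of $\mathcal C\cap\Lambda_{L-L^{2/3}}$ are joined in $\mathcal C$ by a path of $O(L)$ steps that stays within $O(\sqrt L)$ of this cube. Hence any two nodes of $\Omega$ are joined by a chain of $O(L)$ virtual cliques of $\Theta_L$, in which consecutive cliques share a set $Z_y$ and thus at least $m+1$ nodes. By (L2), $\Omega$ is locked in $\Theta_L$.

Within a clique, any base is reached from any other in at most $m+1$ steps. If the launching anchor is $v\in\Omega$, the run from a base inside $\{v\}\cup Z_y$ therefore reaches all of $\Omega$ in $O(L)$ steps. The broadcast takes $O(L)$ further rounds. Lemma 1 gives exactness, and Section II-D gives the cost. ∎

### C. Proof of Theorem 1(iii)

We may assume that there are $a\ge m+1$ anchors. By (10) and the inclusion $\Omega\subset K$, the first assertion follows if $|\mathcal L(\kappa)\setminus K|=o(L^m)$ in probability. Suppose instead that, for some $\delta>0$ and infinitely many $L$,

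$$|\mathcal L(\kappa)\setminus K|\ge\delta L^m\tag{11}$$

with probability at least $\delta$.

Call an $a$-tuple of nodes *bad* if it satisfies (11) and each of its nodes $v$ has $Z_y\subset B(v,r)$ for some backbone site $y$. For a large fixed $r$, a random tuple is bad with probability at least $\delta/2$. So with probability bounded below there are at least $cL^{ma}$ bad tuples. By (3) and the Cauchy–Schwarz inequality, they occupy a fixed positive fraction of all $a$-tuples of tiles. Hence some deterministic tiles $Q_1,\dots,Q_a$ hold a bad tuple $\kappa$ with probability at least $c$.

Let $X=\bigcup_iB(z_{Q_i},r+1)$ and $\Theta'=\Theta^X$. Filling affects finitely many sites, so the backbones of $\Theta$ and $\Theta'$ share a site with the same set $Z_y$. Thus $K(\Theta)\subset K(\Theta')$.

By Lemma 2, each anchor of the bad tuple is locked in $\Theta'$ together with its set $Z_y$. Hence $\kappa\subset K(\Theta')$. By (L1)–(L3), also $\mathcal L(\kappa)\subset K(\Theta')$. With probability at least $c$, therefore,

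$$|K(\Theta')\cap\Lambda_L|\ge|K(\Theta)\cap\Lambda_L|+\delta L^m.$$

But $X$ meets a bounded number of tiles. By (4) and (10), both counts are $\gamma\theta L^m+o(L^m)$ in probability. This contradiction proves the first assertion.

For the second, suppose that with probability bounded below some locked set $S$ has $|S\setminus\Omega|>2\varepsilon N$. Then $m+1$ random anchors all fall in $S$ with probability bounded below, and in that case $S\subset\mathcal L(\kappa)$. This contradicts the first assertion.

So w.h.p. every locked set has at most $2\varepsilon N$ nodes outside $\Omega$. By (L2), one maximal locked set contains $\Omega$, and each of the others meets $\Omega$ in at most $m$ nodes. Since $\varepsilon$ is arbitrary, the assertion follows. In particular, $\theta$ does not depend on the choices made in Section V-A. ∎

## VI. VILOC with Noisy Distances

We now show that the threshold does not rely on infinite precision. We replace exact distances by the following assumption.

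**(C1) Bounded errors.** Every link length is measured with error at most $\sigma$, where $\sigma$ is known. The errors are otherwise arbitrary.

A map of a patch into $\mathbb R^m$ is *admissible* if its link lengths are within $\sigma$ of the measured ones. We modify VILOC in two ways.

First, $u$ and $v$ are virtually linked if, for some patch, their distances under all admissible maps lie in an interval of length $h\sigma$. Any one of these distances serves as the estimate. The true configuration is admissible, so the error is at most $h\sigma$.

Second, a base is used only if its estimated Cayley–Menger determinant has absolute value at least $1/h$.

**Lemma 7.** *Let $\{u,v\}$ be locked in a generic patch. There are $\lambda,\sigma_0>0$ such that any map that changes the link lengths by at most $\sigma\le\sigma_0$ changes $|u-v|$ by at most $\lambda\sigma$.*

*Proof.* Let $\mathcal M$ be the set of vectors of squared link lengths, over all maps of the patch. Let $\varphi_+$ and $\varphi_-$ be the largest and smallest distance between $u$ and $v$ compatible with such a vector. These objects are semialgebraic over $\mathbb Q$. So $\mathcal M$ splits into finitely many smooth manifolds, semialgebraic over $\mathbb Q$, on each of which $\varphi_\pm$ are continuously differentiable [22].

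By genericity, the true vector lies in no semialgebraic set over $\mathbb Q$ of dimension less than $\dim\mathcal M$. In particular, it lies in the frontier of no piece. Near it, $\mathcal M$ coincides with one piece and $\varphi_\pm$ are Lipschitz. Both equal $|u-v|$ at the true vector. ∎

**Theorem 2 (Stability down to the critical density).** *Let $\gamma>\gamma_c$ and $\varepsilon,b>0$. There are $h,c,C_1,C_2$ such that w.h.p. $\Theta_L$ has a set $\Omega$ of at least $(\theta-\varepsilon)N$ nodes with the following property. Assume (C1) with $\sigma\le c/L$, and take any $m+1$ anchors in $\Omega$ whose simplex contains a ball of radius $bL$. Then the modified algorithm, with runs stopped after $C_1L$ steps, locates every node of $\Omega$. Every position that it outputs has error at most $C_2\sigma L^2$.*

*Proof.* Call a finite set *$h$-stable* if both of the following hold:

- each of its pairs is locked in a patch for which Lemma 7 holds with $4\lambda\le h$ and $\sigma_0\ge2/h$;
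- each of its $(m+1)$-subsets has a Cayley–Menger determinant of absolute value at least $2/h$.

This property does not depend on the errors, and every finite locked set has it for large $h$. For small $\sigma$, an $h$-stable set is a virtual clique all of whose bases are used. Repeating Section V-B with $h$-stable sets in place of virtual cliques gives $\Omega$, $h$, and $C_1$.

It remains to bound the error. Every base that is used has diameter at most $h$ and true determinant at least $1/(2h)$ in absolute value. So (1) is solved with error $O(\sigma)$, and the computed coefficients still sum to one.

Follow one branch of a run. Let $F_j$ be the affine map taking the true positions of its $j$th base to their states. By (2), $F_{j+1}=F_j\circ E_j$, where the affine map $E_j$ fixes the $m$ shared nodes and moves the new node by $O(\sigma)$. The linear part of $E_j$ is $I+O(\sigma)$, and $E_j$ moves points of $\Lambda_L$ by $O(\sigma L)$.

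For $j\le C_1L$ and $c$ small, the linear part of $F_0^{-1}F_j$ has norm at most $(1+C\sigma)^j\le2$. Summing over the steps, the state of a node $x$ is $F_0(x+e_x)$ with $|e_x|\le C\sigma L^2$.

The output at $x$ is $G^{-1}(x+e_x)$, where $G$ is the affine map taking each anchor $v$ to $v+e_v$. By the assumption on the anchors, the linear part of $G$ is $I+O(\sigma L)$, and $G$ moves points of $\Lambda_L$ by $O(\sigma L^2)$. For small $c$, the error is at most $2|x+e_x-G(x)|\le C_2\sigma L^2$. ∎

Thus $O(\log N)$ bits per distance suffice at every density above $\gamma_c$. If each distance is measured repeatedly with independent, identically distributed, zero-mean errors of finite variance, then the averages of $t$ measurements almost surely satisfy (C1) with $\sigma=t^{-1/3}$ for all large $t$. The resulting estimates converge to the true positions on $\Omega$.

## VII. Conclusions

In a Poisson network of any dimension $m\ge2$, once a bounded number of anchors can immobilize a positive fraction of the sensors, any increase in density produces a unique giant locked set. A distributed algorithm with $m+1$ anchors then recovers essentially all of it, at linear cost per run and stably under small errors.

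The proof gives neither the value of $\gamma_c$ nor a bound on the patch size $h$, and the constants may be very large near $\gamma_c$. It also leaves open what happens at $\gamma=\gamma_c$, and whether a number of anchors that grows with $N$ but remains $o(N)$ can lower the threshold.

## Appendix A. Redundantly Rigid Pairs

The following theorem is due to Garamvölgyi, Jackson, and Jordán [20]. We include a short proof for completeness.

**Theorem 3.** *Let $u,v$ be nodes of a finite generic network $\Theta$. Suppose that $(u-v)\cdot(f(u)-f(v))=0$ for every flex $f$ of $\Theta$, and for every flex $f$ of each $\Theta-w$ with $w\ne u,v$. Then $\{u,v\}$ is locked.*

*Proof.* Fix the graph and let the positions $p$ vary. Let $\ell(p)$ be the vector of squared link lengths, and let $t(p)=|p_u-p_v|^2$. By the Jacobian criterion, $t$ is algebraic over $\mathbb R(\ell)$. For each $w\ne u,v$, it is also algebraic over the field generated by the squared lengths of the links avoiding $w$. After clearing denominators, the minimal polynomials give identities valid for every configuration.

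Suppose that the pair is not locked. The set of $p$ for which some $q$ has $\ell(q)=\ell(p)$ and $t(q)\ne t(p)$ is semialgebraic over $\mathbb Q$ and contains a generic point. It therefore has interior. By semialgebraic choice, we can take $q=q(p)$ continuous on an open box on which $t$ and the leading coefficients of the identities do not vanish.

Put $t'(p)=t(q(p))$. For each $w\ne u,v$, this is a root of a nonzero polynomial that does not involve $p_w$. By continuity, $t'$ does not depend on $p_w$.

Let $g$ be a similarity near the identity, with ratio $\lambda$. The configuration $g^{-1}q(gp)$ has squared link lengths $\ell(p)$. So $\lambda^{-2}t'(gp)$ is a root of the same polynomial as $t'(p)$, and by continuity the two are equal. Thus $t'/t$ depends only on $(p_u,p_v)$ and is locally invariant under similarities. It is therefore a constant $s\ge0$.

Now $t$ and $st$ have the same minimal polynomial over $\mathbb R(\ell)$. Comparing constant terms shows that a positive power of $s$ equals $1$. Hence $s=1$, a contradiction. ∎

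## Appendix B. Results from Probability

**(R1) Differentiation** [24, Ch. 19]. If $\Psi$ depends on the nodes in a bounded region and is bounded by a polynomial in their number, then

$$\frac{d}{d\gamma}\mathbb E_\gamma\Psi=\int\mathbb E_\gamma[\Psi(\Theta+x)-\Psi(\Theta)]\,dx.$$

**(R2) Harris inequality** [24, Ch. 20]. Two increasing events of a Poisson process are nonnegatively correlated, and so are two decreasing events.

**(R3) Influence inequality** [25], [26]. Let $E$ be an event in a finite product of copies of a probability space, with $0<\mathbb P(E)<1$. The influence $I(i)$ is the probability that the conditional probability of $E$, given all coordinates except the $i$th, lies strictly between $0$ and $1$. With a universal constant $c>0$,

$$\sum_iI(i)\ge c\,\mathbb P(E)(1-\mathbb P(E))\log\frac1{\max_iI(i)}.$$

**(R4) Domination** [27]. For every $p_0<1$ and every finite range of dependence, there is $\eta_0>0$ with the following property. A random subset of $\mathbb Z^m$ with that range, which contains each site with probability at least $1-\eta_0$, can be coupled to contain an independent site percolation of parameter $p_0$.

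**(R5) Dense percolation** [28], [29]. For $p_0$ close to $1$, independent site percolation on $\mathbb Z^m$ almost surely has a unique infinite cluster $\mathcal C$. It has positive density, and its complement has only finite components. With probability tending to $1$, any two sites of $\mathcal C\cap[-n,n]^m$ are joined in $\mathcal C$ by a path of length $O(n)$ that stays within distance $\sqrt n$ of this cube. The last statement follows from the exponential bounds on holes and on chemical distance, by joining sites of $\mathcal C$ spaced about $\log^2n$ apart along a segment.

## References

[1] U. A. Khan, S. Kar, and J. M. F. Moura, "Distributed sensor localization in random environments using minimal number of anchor nodes," arXiv:0802.3563.

[2] U. A. Khan, S. Kar, and J. M. F. Moura, "DILAND: An algorithm for distributed sensor localization with noisy distance measurements," arXiv:0910.2743.

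[3] Y. Diao, Z. Lin, M. Fu, and H. Zhang, "A new distributed localization method for sensor networks," arXiv:1301.2648.

[4] J. Aspnes et al., "A theory of network localization," *IEEE Trans. Mobile Comput.*, vol. 5, 2006.

[5] J. Aspnes, D. Goldenberg, and Y. R. Yang, "On the computational complexity of sensor network localization," *Proc. ALGOSENSORS*, 2004.

[6] E. Arias-Castro and S. Vishwanath, "Stability of sequential lateration and of stress minimization in the presence of noise," arXiv:2310.10900.

[7] A. Javanmard and A. Montanari, "Localization from incomplete noisy distance measurements," arXiv:1103.1417.

[8] D. K. Goldenberg et al., "Network localization in partially localizable networks," *Proc. IEEE INFOCOM*, 2005.

[9] D. K. Goldenberg et al., "Localization in sparse networks using sweeps," *Proc. ACM MobiCom*, 2006.

[10] Z. Yang, Y. Liu, and X.-Y. Li, "Beyond trilateration: On the localizability of wireless ad hoc networks," *IEEE/ACM Trans. Netw.*, vol. 18, 2010.

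[11] D. Moore, J. Leonard, D. Rus, and S. Teller, "Robust distributed network localization with noisy range measurements," *Proc. ACM SenSys*, 2004.

[12] M. Cucuringu, Y. Lipman, and A. Singer, "Sensor network localization by eigenvector synchronization over the Euclidean group," *ACM Trans. Sensor Netw.*, vol. 8, 2012.

[13] A. E. Holroyd, "Rigidity percolation and boundary conditions," *Ann. Appl. Probab.*, vol. 11, 2001.

[14] O. Häggström, "Uniqueness in two-dimensional rigidity percolation," *Math. Proc. Cambridge Philos. Soc.*, vol. 130, 2001.

[15] S. P. Kasiviswanathan, C. Moore, and L. Theran, "The rigidity transition in random graphs," arXiv:1010.3605.

[16] Y. Peled, "On the $d$-rigidity phase transition in random graphs," arXiv:2605.25711.

[17] A. El Alaoui and A. Montanari, "On the computational tractability of statistical estimation on amenable graphs," *Probab. Theory Related Fields*, vol. 181, 2021.

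[18] G. R. Grimmett and J. M. Marstrand, "The supercritical phase of percolation is well behaved," *Proc. Roy. Soc. London A*, vol. 430, 1990.

[19] C. M. Newman and L. S. Schulman, "Infinite clusters in percolation models," *J. Stat. Phys.*, vol. 26, 1981.

[20] D. Garamvölgyi, B. Jackson, and T. Jordán, "Sparsity, stress-independence and globally linked pairs in graph rigidity theory," arXiv:2509.03150.

[21] S. Tanigawa, "Sufficient conditions for the global rigidity of graphs," arXiv:1403.3742.

[22] S. Basu, R. Pollack, and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[23] H. Crapo and W. Whiteley, "Statics of frameworks and motions of panel structures: A projective geometric introduction," *Structural Topology*, vol. 6, 1982.

[24] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge Univ. Press, 2017.

[25] J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson, and N. Linial, "The influence of variables in product spaces," *Israel J. Math.*, vol. 77, 1992.

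[26] G. R. Grimmett, S. Janson, and J. R. Norris, "Influence in product spaces," arXiv:1207.1780.

[27] T. M. Liggett, R. H. Schonmann, and A. M. Stacey, "Domination by product measures," *Ann. Probab.*, vol. 25, 1997.

[28] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.

[29] P. Antal and A. Pisztora, "On the chemical distance for supercritical Bernoulli percolation," *Ann. Probab.*, vol. 24, 1996.
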